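\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\vto}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\covol}{covol}

\title[Admissible groups and higher graph manifolds]{Croke-Kleiner admissible groups and higher graph manifolds: virtual specialness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

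\begin{abstract}
We consider graphs of groups whose vertex groups are central extensions of virtually compact special groups hyperbolic relative to abelian subgroups, and whose edge groups are cusp subgroups. Under a primitivity condition, which always holds for manifolds and for admissible groups, we prove that the fundamental group virtually embeds in a right-angled Artin group if and only if it acts properly by semisimple isometries on a complete CAT(0) space. In particular, CAT(0) admissible groups over virtually special hyperbolic groups are virtually special, which answers a question of Nguyen and Yang. We also deduce that nonpositively curved graph manifolds of every dimension are virtually special, provided that the hyperbolic bases of their pieces have virtually compact special groups. This proviso is automatic for bases of dimension two or three.
\end{abstract}
\maketitle

\section{Introduction}

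Croke and Kleiner \cite{CK02} abstracted the JSJ decomposition of a $3$-dimensional graph manifold into the notion of an \emph{admissible} graph of groups. The edge groups are $\Z^2$, and the Seifert pieces are replaced by central extensions
\begin{equation}\label{eq:ext}
1\to Z_v\to G_v\xrightarrow{\ \pi\ } H_v\to 1,
\end{equation}
where $Z_v\cong\Z$ and $H_v$ is a non-elementary hyperbolic group. An admissible group acting geometrically on a CAT(0) space is called a \emph{CKA group}. A second generalization keeps the manifold and raises the dimension. The graph manifolds of Buyalo--Kobel'skii \cite{BK00} and Frigerio--Lafont--Sisto \cite{FLS15} are assembled from products of cusped hyperbolic manifolds with tori.

We call a group \emph{virtually special} if a finite index subgroup embeds in a finitely generated right-angled Artin group (RAAG). We call it \emph{virtually compact special} if a finite index subgroup is the fundamental group of a compact special cube complex \cite{HW08}. For hyperbolic groups, ``virtually special'' has its customary meaning, which is the second one.

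Liu \cite{Liu13} proved that an aspherical graph $3$-manifold has virtually special fundamental group exactly when it is nonpositively curved. Przytycki and Wise proved virtual specialness for graph manifolds with boundary \cite{PW14} and for mixed $3$-manifolds \cite{PW18}. In their study of actions on products of quasi-trees, Nguyen and Yang asked whether a CKA group is virtually special when all the groups $H_v$ are \cite[Question 1.10]{NY20}. We answer this question by a theorem that covers both of the generalizations above.

\subsection{Nonpositive curvature and virtual specialness}
In a \emph{graph of blocks} (Definition \ref{def:blocks}) the vertex groups are extensions (\ref{eq:ext}) in which the \emph{fiber} $Z_v$ is free abelian of any rank, possibly zero. The base $H_v$ is virtually compact special and hyperbolic relative to abelian subgroups, and the edge groups are preimages of peripheral subgroups. Adjacent fibers are allowed to intersect. A \emph{Euclidean structure} (Definition \ref{def:euc}) is a compatible choice of inner products on the edge groups for which the orthogonal projections to each $Z_v$ extend to a homomorphism on $G_v$.

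\begin{thm}\label{thm:main}
Let $G$ be the fundamental group of a graph of blocks. The following are equivalent.
\begin{enumerate}
\item $G$ is virtually special.
\item $G$ acts properly on a finite dimensional CAT(0) cube complex.
\item $G$ acts properly by semisimple isometries on a complete CAT(0) space.
\item The graph of blocks has a Euclidean structure.
\end{enumerate}
\end{thm}

Condition (4) is a finite system of linear equations with a positive definiteness requirement. For graph $3$-manifolds it is a form of the compatibility equations of Buyalo--Kobel'skii and Kapovich--Leeb; see \cite{BS05,KL96}.

\begin{cor}\label{cor:cka}
Let $G$ be a CKA group in which every hyperbolic quotient $H_v$ is virtually special. Then $G$ is virtually special. In particular, $G$ is linear over $\Z$.
\end{cor}

By a \emph{higher graph manifold} we mean a compact connected manifold obtained from finitely many pieces $N_v\times T^{k_v}$, $k_v\ge0$, by identifying at least one pair of boundary tori. Each \emph{base} $N_v$ is a non-compact finite volume real hyperbolic manifold of dimension at least two, with toral cusps, truncated along its cusps.

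\begin{cor}\label{cor:mfd}
Let $M$ be a higher graph manifold with a locally CAT(0) metric. Suppose that every base of dimension at least four has virtually compact special fundamental group. Then $\pi_1M$ is virtually special, and hence linear over $\Z$.
\end{cor}

When the bases are surfaces, as in \cite{BK00}, this extends Liu's virtual specialness theorem to all dimensions with no further hypothesis. In the next case no curvature assumption is needed.

\begin{cor}\label{cor:free}
Suppose that every vertex group of a graph of blocks is a product $H_v\times Z_v$, and that every edge has trivial fiber at one of its ends. Then $G$ is virtually special. In particular, gluing virtually compact special toral relatively hyperbolic groups in pairs along their cusp subgroups, by arbitrary isomorphisms, gives a virtually special group.
\end{cor}

\begin{rem}
In dimension three, Corollary \ref{cor:mfd} and Leeb's metrics \cite{Lee95} recover the virtual specialness theorems of \cite{Liu13,PW14,PW18} for non-geometric manifolds, after passing to a cover whose Seifert pieces are products. We do not use those theorems. The conclusion cannot be improved to virtual compact specialness, even for graph $3$-manifolds \cite{HP15}.
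\end{rem}

\begin{rem}
Several weaker conclusions were known. Property (QT) for CKA groups with omnipotent bases is studied in \cite{NY20,HNY21}. Residual finiteness for gluings of virtually special real hyperbolic manifolds appears in \cite[Theorem 46]{DH21}, where it is deduced from work of Huang and Wise. Recently Wise \cite{Wis26} and Wu--Ye \cite{WY26} proved that all graph $3$-manifold groups are linear. Their representations exist regardless of curvature and do not yield embeddings in RAAGs.
\end{rem}

\subsection{Extending homomorphisms from a block}
The three-dimensional proofs construct immersed surfaces. In a Seifert piece they use that the boundary circles of a connected surface satisfy a single homological relation, and that this remains true in every connected cover. No such description is available for a general base $H_v$. Our substitute is the following extension property. A homomorphism $\rho$ defined on a finite index subgroup of $G_v$ \emph{virtually extends} if there are a finite index subgroup $G'\le G$ and a homomorphism from $G'$ to the same target which equals $\rho$ on $G'\cap G_v$.

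\begin{prop}\label{prop:extend}
Suppose that a graph of blocks has a Euclidean structure, and let $v$ be a vertex. If $\rho$ is any homomorphism from a finite index subgroup of $H_v$ to a finitely generated RAAG, then $\rho\circ\pi$ virtually extends. Some homomorphism $G_v\to\Z^{k_v}$ that is injective on $Z_v$ also virtually extends.
\end{prop}

We outline the proof. A homomorphism defined on a finite cover of a block restricts to each lift of a boundary torus, and so determines a probability distribution on the homomorphisms of that torus. Covers of the blocks can be assembled, with their homomorphisms, as soon as these distributions agree across every edge. This is a weighting argument in the tradition of Leighton \cite{Lei82}. Three ingredients produce matching distributions.

First, a Euclidean structure gives Gaussian distributions that match and have the correct conditional means. We replace them by finitely supported distributions with exactly the same two properties (Proposition \ref{prop:balanced}). Second, every rational distribution of mean zero on the cusps of $H_v$ is realized by a cohomology class of a finite cover (Proposition \ref{prop:noise}). The reason is that $H_v$ virtually maps to the group of a pair of pants, with one chosen cusp going to the third boundary circle and all the others going to the first two. This step uses Wise's special quotient theorem, which is also how slopes are controlled in \cite{PW18}. Third, after adjoining to the RAAG the inversions of its generators, the pair of pants can absorb a nonzero mean. This allows a non-abelian homomorphism to be inserted at one block.

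Finally, we show that a homomorphism to a RAAG that is injective on the vertex groups can be promoted to a virtual embedding (Proposition \ref{prop:embed}). A criterion of the same shape, for virtual retractions in graphs of virtually abelian groups, is due to Merladet Urig\"uen and Minasyan \cite{MM25}.

We end with two questions that our argument leaves open.

\begin{ques}
Can the embedding in Theorem \ref{thm:main}(1) be chosen undistorted? This would give property (QT) with simplicial trees in place of quasi-trees.
\end{ques}

\begin{ques}
Is the fundamental group of a graph of product blocks linear when there is no Euclidean structure?
\end{ques}

\subsection*{Overview}
Section \ref{sec:prelim} contains the definitions and the results that we quote. Sections \ref{sec:balanced} and \ref{sec:cusps} are independent of each other and supply the first two ingredients. Proposition \ref{prop:extend} is proved in Section \ref{sec:extend}, and Theorem \ref{thm:main} and its corollaries in Section \ref{sec:embed}.

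\section{Preliminary}\label{sec:prelim}

\subsection{Graphs of blocks}
A \emph{cusped pair} $(H,\cP)$ is a virtually compact special group $H$ that is hyperbolic relative to a finite family $\cP$ of infinite, finitely generated, proper abelian subgroups. The \emph{cusps} of a finite index subgroup $K\le H$ are the groups $K\cap gPg^{-1}$, one for each $P\in\cP$ and each double coset $KgP$. With these, $K$ is again a cusped pair.

We write $o(e)$ for the origin of an oriented edge $e$, and we regard the edge group $G_e=G_{\bar e}$ as a subgroup of $G_{o(e)}$. Loops are allowed. For an abelian group $P$ put $P^*=\Hom(P,\Q)$.

\begin{defn}\label{def:blocks}
A finite connected graph of groups with at least one edge is a \emph{graph of blocks} if the following hold.
\begin{enumerate}
\item Each $G_v$ has a specified central subgroup $Z_v\cong\Z^{k_v}$, $k_v\ge0$, and $H_v=G_v/Z_v$ is part of a cusped pair $(H_v,\cP_v)$.
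\item The edge groups are free abelian. The groups $G_e$ with $o(e)=v$ are the full preimages of distinct members $P_e$ of $\cP_v$.
\item Each edge group has a finite index subgroup $G_e^0=G_{\bar e}^0$ that contains each of the two adjacent fibers as a direct summand.
\end{enumerate}
\end{defn}

The primitivity condition (3) holds with $G_e^0=G_e$ if the groups $P_e$ are torsion-free. It also holds if adjacent fibers intersect trivially. We view $P_e^*$ as the annihilator of $Z_{o(e)}$ in $G_e^*$. Since $P_e$ is infinite and almost malnormal in $H_{o(e)}$, we have:
\begin{equation}\label{eq:cent}
\text{the centralizer in $G_{o(e)}$ of any finite index subgroup of $G_e$ is $G_e$.}
\end{equation}

\begin{lem}\label{lem:adm}
An admissible graph of groups whose quotients $H_v$ are virtually special is a graph of blocks.
\end{lem}
\begin{proof}
By the definition of admissibility \cite{CK02}, each $G_e\cong\Z^2$ is its own commensurator in $G_{o(e)}$, and distinct oriented edges at $v$ have no commensurable conjugates. Hence $G_e$ contains the center $Z_v$, and the groups $P_e=G_e/Z_v$ form an almost malnormal family of two-ended abelian subgroups of $H_v$. So $H_v$ is hyperbolic relative to them \cite[Theorem 7.11]{Bow12}. The two adjacent centers generate a finite index subgroup of $G_e$, which we take as $G_e^0$.
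\end{proof}

\begin{defn}\label{def:euc}
A \emph{Euclidean structure} consists of inner products on all $Z_v\otimes\R$ and $G_e\otimes\R$, and homomorphisms $\tau_v\colon G_v\to Z_v\otimes\R$, such that whenever $o(e)=v$ the inclusion $Z_v\le G_e$ is isometric and $\tau_v|_{G_e}$ is the orthogonal projection. It is \emph{rational} if the inner products and the $\tau_v$ are defined over $\Q$.
\end{defn}

\begin{lem}\label{lem:euc}
If $G$ acts properly by semisimple isometries on a complete CAT(0) space, then there is a Euclidean structure. If there is a Euclidean structure, then there is a rational one.
\end{lem}
\begin{proof}
By the flat torus theorem \cite[II.7.1]{BH99}, translation length $|\cdot|$ defines inner products on the fibers and edge groups. The group $G_v$ preserves $\operatorname{Min}(Z_v)=Y\times(Z_v\otimes\R)$ and its splitting. It acts on the second factor by isometries commuting with a lattice, hence by translations $\tau_v(g)$. For $g\in G_e$ and $z\in Z_v$, computing translation lengths in this product gives
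\[
|gz|^2-|g|^2=|\tau_v(g)+z|^2-|\tau_v(g)|^2 .
\]
Thus $\langle g,z\rangle=\langle\tau_v(g),z\rangle$, as required.

For the second claim put $\beta_v(g,z)=\langle\tau_v(g),z\rangle$. A Euclidean structure amounts to bi-homomorphisms $\beta_v\colon G_v\times Z_v\to\R$ and positive definite forms $\langle\cdot,\cdot\rangle_e$ with $\beta_v(g,z)=\langle g,z\rangle_e$ for $g\in G_e$ and $z\in Z_v$. These data form an open subset of a finite dimensional vector space defined over $\Q$.
\end{proof}

\subsection{Special groups}
We quote three groups of results.

\begin{thm}[Special quotient theorem]\label{thm:fill}
Let $H$ be virtually compact special and hyperbolic relative to $P_1,\dots,P_r$. Assume that $H$ is hyperbolic or that the $P_i$ are abelian. There are finite index subgroups $\dot P_i\le P_i$ with the following property. If $N_i\le\dot P_i$ is normal in $P_i$ and each $P_i/N_i$ is finite or virtually cyclic, then $H/\langle\!\langle N_1,\dots,N_r\rangle\!\rangle$ is hyperbolic and virtually compact special, and the groups $P_i/N_i$ embed in it as an almost malnormal family.
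\end{thm}

The hyperbolic case is Wise's malnormal special quotient theorem in the form \cite[Theorem 2.7]{AGM16}, and the abelian case is \cite[Theorem 15.6]{Wis21}. The last clause is the Dehn filling theorem \cite{Osi07,GM08}. For Corollary \ref{cor:cka} only the hyperbolic case is needed.

\begin{thm}\label{thm:sep}
Let $C,D$ be quasiconvex subgroups of a virtually special hyperbolic group. Every double coset $DgC$ is closed in the profinite topology, and only finitely many of them have $D\cap gCg^{-1}$ infinite.
\end{thm}

The first assertion combines \cite[Theorem 1.3]{HW08} with \cite{Min06}. The second holds in every hyperbolic group; see \cite{GMRS98}.

\begin{lem}\label{lem:abelian}
Let $A=A(\Gamma)$ be a finitely generated RAAG with Salvetti complex $S$.
\begin{enumerate}
\item Every abelian subgroup of $A$ is conjugate into $\langle b_1\rangle\times\dots\times\langle b_m\rangle$, where $b_i\in A(\Gamma_i)$ and the induced subgraphs $\Gamma_i$ are pairwise disjoint and pairwise completely joined.
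\item Every maximal abelian subgroup acts cocompactly on a convex subcomplex of $\widetilde S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Servatius' theorem \cite{Ser89}, the centralizer of a nontrivial element is conjugate to $\langle b_1\rangle\times\dots\times\langle b_j\rangle\times A(\Gamma')$, where $j\ge1$ and $\Gamma_1,\dots,\Gamma_j,\Gamma'$ are disjoint and joined. Project the abelian subgroup to $A(\Gamma')$ and use induction on the number of vertices.

(2) Roots are unique in $A$, so an element commuting with a finite index subgroup of a maximal abelian subgroup $B$ lies in $B$. Hence $B$ is not virtually contained in a virtually abelian subgroup of higher rank. For such subgroups the assertion is the cubical flat torus theorem \cite[Theorem 3.6]{WW17}.
\end{proof}

\subsection{Virtual homomorphisms}
Let $H$ be finitely generated and let $L$ be any group. A \emph{virtual homomorphism} $\Phi\colon H\vto L$ is a homomorphism $H\to L^\Omega\rtimes\Sym(\Omega)$, where $\Omega$ is finite and nonempty. Its $\omega$-coordinate is a homomorphism $\Phi^\omega\colon H_\omega\to L$ on the stabilizer of $\omega$. Geometrically, $\Phi$ is a finite, possibly disconnected, cover of $BH$ with a map to $BL$. A \emph{summand} of $\Phi$ is its restriction to a nonempty invariant subset of $\Omega$.

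Let $P\le H$ be finitely generated and abelian. A \emph{germ} on $P$ is a homomorphism from a finite index subgroup of $P$ to $L$. Two germs are identified if they become conjugate in $L$ on some finite index subgroup. For $L=\Z$ or $\Q$, the germs are the elements of $P^*$. The \emph{distribution} of $\Phi$ on $P$ is the law of the germ of $\Phi^\omega|_{P\cap H_\omega}$ for a uniformly random $\omega\in\Omega$. The germ is constant on each $P$-orbit. From now on, a \emph{measure} is finitely supported and has rational weights.

We use four operations.
\begin{itemize}
\item \emph{Mixtures.} Given rationals $a_j\ge0$ with sum $1$, a disjoint union of suitably many copies of the $\Phi_j$ is denoted $\sum a_j\Phi_j$. Its distributions are the corresponding convex combinations.
\item \emph{Products.} The product $\Phi\times\Phi'\colon H\vto L\times L'$ is defined on $\Omega\times\Omega'$, and its distributions are the product measures. For $L=L'=\Q$, composing with addition gives the \emph{sum}, whose distributions are convolutions.
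\item \emph{Induction.} A virtual homomorphism of a finite index subgroup $K\le H$ induces one of $H$. Its distribution on $P$ is the average over $g\in K\backslash H$ of the original distributions on $K\cap gPg^{-1}$. Here germs on $gPg^{-1}$ are identified with germs on $P$ by conjugation.
\item \emph{Clearing denominators.} Any $\Phi\colon H\vto\Q$ has the same distributions as some $H\vto\Z$. Indeed, restrict each $\Phi^\omega$ to the preimage of $\Z$, induce, and take the uniform mixture.
\end{itemize}

\section{Balanced weights on systems of lattices}\label{sec:balanced}

This section involves no group theory.

\begin{defn}
A \emph{lattice system} has finitely many nodes and arrows. A node $\sigma$ carries a Euclidean space $E_\sigma$ and a coset $S_\sigma$ of a full lattice $L_\sigma\subset E_\sigma$ on which the inner product is rational. An arrow $a\colon e\to v$ carries a linear isometric embedding $E_v\subset E_e$ whose orthogonal projection $\pi_a$ maps $S_e$ onto $S_v$. The \emph{dimension} of the system is $\max\dim E_\sigma$.
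\end{defn}

A \emph{weight} is a finitely supported real function $m$ on $\bigsqcup S_\sigma$. For an arrow $a\colon e\to v$ and $x\in S_v$ put
\[
\Delta m(a,x)=\sum_{\xi\in S_e,\ \pi_a\xi=x}m(\xi)\,(1,\xi-x)\ -\ (m(x),0)\ \in\ \R\oplus(E_e\ominus E_v).
\]
We call $m$ \emph{balanced} if $\Delta m=0$. For $m\ge0$ this says that $m|_{S_e}$ projects to $m|_{S_v}$ and that its barycenter over $x$ is $x$. A \emph{defect} is an element of the image of $\Delta$. The \emph{radius} of a weight or defect is the largest norm of a point in its support, and $\|\cdot\|$ is the $\ell^1$-norm. A \emph{quasi-polynomial} is a function $\kappa(r)=\exp(C\log^C(3+r))$.

\begin{prop}\label{prop:balanced}
Every lattice system has the following properties.
\begin{enumerate}
\item Every finite subset of $\bigsqcup S_\sigma$ lies in the support of a nonnegative balanced weight.
\item There are a constant $C$ and a quasi-polynomial $\kappa$ such that every defect $\eps$ of radius at most $r$ equals $-\Delta m$ for some $m\ge0$ of radius at most $C(1+r)$ with $\|m\|\le\kappa(r)\|\eps\|$.
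\end{enumerate}
\end{prop}

Only (1) is used later, but (2) drives the induction on the dimension $d$. The main step moves a defect toward the origin by adding nonnegative weight.

\begin{lem}\label{lem:push}
Fix a system of dimension $d$, and assume Proposition \ref{prop:balanced}(2) in smaller dimensions. There are $R_0$ and a quasi-polynomial $\kappa$ as follows. For every defect $\eps$ of radius at most $r$ there is $m\ge0$ of radius at most $2r$ such that $\eps+\Delta m$ has radius at most $R_0$ and
\[
\|m\|+\|\eps+\Delta m\|\le\kappa(r)\|\eps\|.
\]
\end{lem}
\begin{proof}
For $d=0$ take $m=0$. Assume that $d\ge1$.

\smallskip
\textbf{Step 1: Strata.} Let $\Lambda_\sigma\subset E_\sigma$ be the lattice dual to $L_\sigma$. Along an arrow we have $\pi_aL_e=L_v$, and so $\Lambda_v=\Lambda_e\cap E_v$. A $k$-dimensional subspace of $E_\sigma$ is a \emph{stratum} if it is spanned by vectors of $\Lambda_\sigma$ of length at most $D_k$. We choose $D_d,D_{d-1},\dots,D_1$ in this order, so large that every $E_\sigma$ is a stratum and the intersection of any two strata of $E_\sigma$ is a stratum. There are finitely many strata. Along an arrow, the strata of $E_v$ are exactly the strata of $E_e$ contained in $E_v$.

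\smallskip
\textbf{Step 2: Slices.} Fix $k\ge1$ and write $\pi_U$ for orthogonal projection to $U$. Form a graph whose nodes are the triples $(\sigma,U,u)$, where $U$ is a $k$-dimensional stratum of $E_\sigma$ and $u\in\pi_US_\sigma$. Such a node carries the space $E_\sigma\ominus U$ and the lattice coset
\[
\{\xi-u:\ \xi\in S_\sigma,\ \pi_U\xi=u\}.
\]
An arrow $e\to v$ gives an arrow $(e,U,u)\to(v,U,u)$ whenever $U\subset E_v$. We call the connected components of this graph \emph{$k$-slices}.

Arrows carry the data $(U,U\cap\Lambda_\sigma,u)$ isometrically, and a lattice has a finite isometry group. So $|u|$ is constant on a slice, and slices have a bounded number of nodes. By rationality, $L_\sigma\cap U^\perp$ has finite index in the projection of $L_\sigma$ to $U^\perp$, so only finitely many cosets occur for a given $(\sigma,U)$. Therefore the slices are lattice systems of dimension less than $d$, and they fall into finitely many isomorphism types. Property (2) holds for them with uniform constants. Weights and defects restrict to each slice, compatibly with $\Delta$.

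\smallskip
\textbf{Step 3: Reducing the radius by a definite factor.} Let $\eta>0$ be small and $r\ge1/\eta$. We write $o(r)$ for a quantity at most $\delta r$, where $\delta$ depends only on the system and on $\eta$, and tends to $0$ with $\eta$. A point within $o(r)$ of two strata is within $o(r)$ of their intersection. Consider the following condition on a defect.
\begin{itemize}
\item[$(I_k)$] The radius is at most $r+o(r)$, and every point $x$ of the support with $|x|>(1-\eta)r$ is within $o(r)$ of a stratum of dimension at most $k$.
\end{itemize}
The given defect satisfies $(I_d)$. Suppose that $\eps$ satisfies $(I_k)$, where $k\ge1$, with both error terms at most $\delta r$. We shall add nonnegative weight to achieve $(I_{k-1})$.

Select the $k$-slices with $|u|\ge(1-\eta-\delta)r$. By Pythagoras, the restriction of $\eps$ to a selected slice has radius $o(r)$. By (2), it is cancelled there by a nonnegative weight of radius $o(r)$, which is zero if the restriction is zero. Transfer these weights to the original system by $\xi-u\mapsto\xi$, and let $m$ be their sum. Then $m$ has radius at most $r+o(r)$, and for an arrow $a\colon e\to v$ we have
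\[
(\eps+\Delta m)(a,x)=(1-N(x))\,\eps(a,x)+\beta(a,x).
\]
Here $N(x)$ counts the $k$-dimensional strata $U\subset E_v$ with $|\pi_Ux|\ge(1-\eta-\delta)r$, and $\beta$ is the contribution of the nodes $(e,U,u)$ with $U\not\subset E_v$. Suppose that the left side is nonzero and $|x|>(1-\eta)r$. One of three cases occurs.
\begin{itemize}
\item $\eps(a,x)\ne0$ and $N(x)=0$. The stratum given by $(I_k)$ then has dimension less than $k$, since otherwise $N(x)$ would count it.
\item $\eps(a,x)\ne0$ and $N(x)\ge2$. Then $x$ is within $o(r)$ of two distinct $k$-dimensional strata, and so of their intersection.
\item $\beta(a,x)\ne0$. Then $x=\pi_a\xi$, where $|\xi|\le r+o(r)$ and $\xi$ is within $o(r)$ of a $k$-dimensional stratum $U\not\subset E_v$. Pythagoras gives $|\xi-x|=o(r)$, so $x$ is within $o(r)$ of $U\cap E_v$.
\end{itemize}
Thus $\eps+\Delta m$ satisfies $(I_{k-1})$. Each pair $(a,x)$ belongs to boundedly many slices, and $\|\Delta m\|$ is at most a constant times $(1+r)\|m\|$. So $\|m\|$ and $\|\eps+\Delta m\|$ are at most a quasi-polynomial multiple of $\|\eps\|$.

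After $d$ such steps we reach $(I_0)$. Fix $\eta$ so small that $(I_0)$ forces the radius to be at most $(1-\eta)r$, and that all the added weights have radius at most $2r$. Put $R_0=1/\eta$. Repeating the whole procedure $O(\log r)$ times brings the radius below $R_0$. A product of $O(\log r)$ copies of a quasi-polynomial is bounded by a quasi-polynomial, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:balanced}]
By induction, Lemma \ref{lem:push} applies. The defects of radius at most $R_0$ form a finite dimensional space. Fix a linear right inverse $\Sigma$ of $\Delta$ on this space. Its values have radius at most some $R_1$.

(1) For large $t$ consider the discrete Gaussian
\[
g(\xi)=\covol(L_\sigma)\,(2\pi t)^{-\dim E_\sigma/2}e^{-|\xi|^2/2t},\qquad \xi\in S_\sigma .
\]
For an arrow $a\colon e\to v$, the set $\{\xi-x:\pi_a\xi=x\}$ is a coset of a lattice in $E_e\ominus E_v$ of covolume $\covol(L_e)/\covol(L_v)$. Poisson summation over this coset gives $|\Delta g(a,x)|=O(e^{-ct})\,g(x)$ for some $c>0$, uniformly in $x$. Let $g_t$ be the restriction of $g$ to the points of norm at most $t$. The tail is exponentially small, so after decreasing $c$ we have $\|\Delta g_t\|=O(e^{-ct})$.

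Lemma \ref{lem:push} gives $m\ge0$ such that $\eps'=\Delta(g_t+m)$ has radius at most $R_0$ and norm $O(\kappa(t)e^{-ct})$. The weight $g_t+m-\Sigma\eps'$ is balanced. On any fixed ball of radius at least $R_1$, the weight $g_t$ is bounded below by a constant times $t^{-d/2}$, whereas $\Sigma\eps'$ is exponentially small. For large $t$ the balanced weight is therefore nonnegative everywhere and positive on that ball.

(2) By (1), choose a balanced $m_0\ge0$ which is at least $1$ at all points of norm at most $R_1$. Given $\eps$, take $m$ from Lemma \ref{lem:push} and put $\eps'=\eps+\Delta m$. Then $m+\|\Sigma\eps'\|m_0-\Sigma\eps'$ has the required properties.
\end{proof}

\section{Prescribing distributions on the cusps}\label{sec:cusps}

Throughout this section $(H,\cP)$ is a cusped pair, and $F$ is the free group on $s_1,s_2$. We think of $s_1$, $s_2$ and $s_1s_2$ as the boundary circles of a pair of pants.

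\begin{prop}\label{prop:pants}
Let $P\in\cP$ and $0\ne\lambda\in P^*$. There are a subnormal finite index subgroup $K\le H$, a homomorphism $f\colon K\to F$ and a rational $c\ne0$ such that:
\begin{enumerate}
\item $f(p)=(s_1s_2)^{c\lambda(p)}$ for $p\in K\cap P$;
\item every other cusp of $K$ maps into a conjugate of $\langle s_1\rangle$ or of $\langle s_2\rangle$.
\end{enumerate}
\end{prop}
\begin{proof}
We first construct a virtual action on a tree with finite edge stabilizers, and then obtain $f$ by recording the crossings of two edges.

\smallskip
\textbf{Step 1: An action on a tree.} Apply Theorem \ref{thm:fill}, filling $P$ along $\dot P\cap\ker\lambda$ and the other peripheral subgroups along finite index subgroups. The quotient $\bar H$ is hyperbolic and virtually compact special. The image $\bar P$ of $P$ is two-ended and almost malnormal, and $\lambda$ descends to it. Choose a finite index normal subgroup $H_0\lhd\bar H$ which is the fundamental group of a compact special cube complex $X$.

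Call the elements of $\bar H/\bar P$ \emph{lines}, and let $\gamma$ be the trivial coset. The stabilizer $C_\ell$ of a line $\ell$ in $H_0$ is infinite cyclic, and distinct lines have trivially intersecting stabilizers.

The lifts of each hyperplane of $X$ are dual to a tree, and the $1$-skeleton of $\widetilde X$ embeds equivariantly and isometrically in the product of these trees. So $C_\gamma$ is loxodromic on one of them, say $T$. The group $H_0$ preserves an orientation of the edges of $T$. Let $h$ be an edge on the axis of $C_\gamma$. Its stabilizer $D$ is a hyperplane subgroup, and so is quasiconvex.

Say that a line $\ell$ \emph{crosses} an edge if $C_\ell$ is loxodromic and its axis contains the edge. Say that $\ell$ \emph{touches} an edge if a nontrivial element of $C_\ell$ fixes it. No line does both. There are finitely many $H_0$-orbits of lines, and each $C_\ell$ is cocompact on its axis, so the lines crossing $h$ form finitely many $D$-orbits. By Theorem \ref{thm:sep}, so do the lines touching $h$.

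\smallskip
\textbf{Step 2: Passing to a malnormal family.} There is a finite index subgroup $H_1\le H_0$, normal in $\bar H$, such that:
\begin{itemize}
\item[(a)] $D_1=D\cap H_1$ is malnormal in $H_1$;
\item[(b)] if $\ell$ crosses $h$, and $\ell$ crosses or touches $gh$ with $g\in H_1$, then $gh\in C_\ell h$.
\end{itemize}
For (a), use Theorem \ref{thm:sep} to make $H_1$ miss the finitely many double cosets $DgD\ne D$ for which $D\cap gDg^{-1}$ is infinite. For (b), use the separability of the sets $DC_\ell$ to arrange that the finitely many $D$-orbits from Step 1 lie in distinct $H_1D$-orbits. In the situation of (b) we then have $g^{-1}\ell=d\ell$ for some $d\in D$. Hence $gd\in C_\ell$ and $gh=gdh\in C_\ell h$.

Collapse all edges of $T$ outside $H_1h$ to obtain an $H_1$-tree $T_1$. Call a line \emph{active} if it crosses an edge in $H_1h$. The stabilizers in $H_1$ of inactive lines are elliptic on $T_1$. Let $\psi\colon H_1\to\Z$ be the homomorphism that counts with sign the edges on the path in $T_1$ from a base vertex to its translate. By (b), an active line crosses the edges of $H_1h$ always in the same direction, so $\psi$ is nonzero on its stabilizer. Also by (b), it touches no edge of $H_1h$. Hence $D_1$, together with the stabilizers in $H_1$ of representatives of the orbits of active lines, is a malnormal family of quasiconvex subgroups. So $H_1$ is hyperbolic relative to this family \cite[Theorem 7.11]{Bow12}.

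\smallskip
\textbf{Step 3: Making the edge stabilizers finite.} Apply Theorem \ref{thm:fill} again, filling $D_1$ along a finite index normal subgroup and the cyclic groups along the trivial subgroup. We obtain a virtually special hyperbolic group $Q=H_1/N$. Since $N$ is generated by elliptic elements, $T_2=N\backslash T_1$ is a tree, and $Q$ acts on it with finite edge stabilizers. The homomorphism $\psi$ descends to $Q$ and vanishes on the elements that are elliptic on $T_2$.

For the next step, a \emph{line} means an $N$-orbit of active lines. The stabilizer of a line in $Q$ is infinite cyclic, and it is loxodromic on $T_2$ because $\psi$ is nonzero on it. By the last clause of Theorem \ref{thm:fill}, distinct lines have trivially intersecting stabilizers. Each edge of $T_2$ is now crossed by only finitely many lines.

\smallskip
\textbf{Step 4: Two edges.} The axes of distinct lines share no ray. Otherwise, nontrivial elements $b,b'$ of the two stabilizers would translate the ray into itself by the same amount. The elements $b^{-j}b'^j$, $j\ge0$, would all fix one edge, so two of them would coincide, and $b,b'$ would have a common power.

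Take an edge $h_1$ on the axis of $\gamma$. By the previous paragraph there is another edge $h_2$ on this axis such that no line except $\gamma$ crosses both. Let $\mathcal F$ be the finite set of lines crossing $h_1$ or $h_2$. Cyclic and finite subgroups of $Q$ are separable. So there is a finite index normal subgroup $Q'\lhd Q$ for which $h_1,h_2$ lie in distinct orbits and the members of $\mathcal F$ lie in distinct orbits.

Let $b$ generate the stabilizer of $\gamma$ in $Q'$, and orient $h_1,h_2$ in its direction of translation. Define $f\colon Q'\to F$ by reading $s_i^{\pm1}$ at each edge of $Q'h_i$ along the path from a base vertex to its translate. Elliptic elements map to $1$. A line that crosses an edge of $Q'h_i$ is a $Q'$-translate of a member of $\mathcal F$ crossing $h_i$. Consequently a line outside $Q'\gamma$ meets at most one of the two edge orbits, and its stabilizer maps into a conjugate of $\langle s_1\rangle$ or $\langle s_2\rangle$. If $\gamma$ crosses $gh_i$ with $g\in Q'$, then $g^{-1}\gamma\in\mathcal F$, and so $g\in\langle b\rangle$. Thus $f(b)$ is conjugate to $s_1s_2$. After conjugating $f$ we may assume that $f(b)=s_1s_2$.

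\smallskip
Let $K$ be the preimage of $Q'$ in $H$, and pull $f$ back to $K$. This subgroup is normal in the preimage of $H_1$, which is normal in $H$. A cusp of $K$ over a peripheral subgroup other than $P$ has finite image in the torsion-free group $H_1$, and so maps trivially. The cusps over $P$ correspond to the $K$-orbits in $\bar H/\bar P$, and these were treated above. Finally, $K\cap P$ maps onto $\langle b\rangle$, and $\lambda$ descends to an injective homomorphism on $\langle b\rangle$. This gives (1) with $c=1/\lambda(b)$.
\end{proof}

\begin{prop}\label{prop:noise}
For each $P\in\cP$ let $\mu_P$ be a probability measure on $P^*$ with mean zero. Then some $\Phi\colon H\vto\Z$ has distribution $\mu_P$ on $P$ for every $P\in\cP$.
\end{prop}
\begin{proof}
We may work with values in $\Q$. Say that $H$ \emph{realizes $\mu$ at $P$} if some virtual homomorphism has distribution $\mu$ on $P$ and $\delta_0$ on the other peripheral subgroups. By taking sums, it suffices to realize each mean zero probability measure $\mu$ at a single $P$.

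\smallskip
\textbf{Case 1: $\mu$ is supported on a line $\Q\lambda$.} Take $K,f,c$ from Proposition \ref{prop:pants}, and write $\mu=\frac1m\sum_{j=1}^m\delta_{a_jc\lambda}$ with $\sum a_j=0$. Put $\mathbf a=(a_1,\dots,a_m)$ and let $\varsigma$ be an $m$-cycle. Map $F$ to $\Q^m\rtimes\Sym(m)$ by
\[
s_1\mapsto\mathbf a\varsigma,\qquad s_2\mapsto\varsigma^{-1}.
\]
Both images have finite order, and $s_1s_2\mapsto\mathbf a$. Composing with $f$ shows that $K$ realizes $\mu$ at $K\cap P$.

Suppose that $K\lhd K'\le H$. Conjugating by elements of $K'$, we see that $K$ realizes $\mu$ at each cusp $K\cap gPg^{-1}$ with $g\in K'$. Take the sum over these cusps and induce to $K'$. The result realizes $\mu$ at $K'\cap P$. Going up the subnormal series, we conclude that $H$ realizes $\mu$ at $P$.

\smallskip
\textbf{Case 2: $\mu$ is arbitrary.} We use induction on the number of atoms. Merge two atoms of $\mu$ at their barycenter $\xi$, and let $\Phi$ realize the resulting measure $\mu'$. We recover $\mu$ from $\mu'$ by replacing the point mass at $\xi$ with a multiple of $\delta_\xi*\nu$, where $\nu$ is a mean zero probability measure supported on a line.

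For each $\omega$, apply Case 1 to the cusped pair $H_\omega$ and take a sum. This gives a virtual homomorphism of $H_\omega$ with distribution $\nu$ on the cusps over $P$ at which $\Phi^\omega$ has germ $\xi$, and with distribution $\delta_0$ on all other cusps. Add it to $\Phi^\omega$, induce to $H$, and take the uniform mixture over $\omega$. The result realizes $\mu$ at $P$.
\end{proof}

\section{Extending homomorphisms from a block}\label{sec:extend}

In this section we fix a graph of blocks with a rational Euclidean structure. Virtual homomorphisms of $H_v$ are regarded as virtual homomorphisms of $G_v$ by means of $\pi$.

\subsection{Assembling finite covers}
We first show that the covers of the edge groups can be made to agree. Edge groups are written additively.

\begin{lem}\label{lem:command}
Let $K\le G_v$ have finite index. For all sufficiently divisible $n$ there is a finite index normal subgroup $K_n\lhd G_v$, contained in $K$, such that $K_n\cap G_e=nG_e^0$ whenever $o(e)=v$.
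\end{lem}
\begin{proof}
For each such $e$ choose a retraction $r_e\colon G_e^0\to Z_v$. The difference $r_e-\tau_v$ vanishes on $Z_v$. In a basis of $Z_v$, each of its coordinates determines a coset of the lattice $\Hom(\pi(G_e^0),\Z)$ in $P_e^*$, and such a coset carries a probability measure of mean zero. Apply Proposition \ref{prop:noise} in each coordinate, take the product, and add $\tau_v$. Choosing one point of the resulting finite set, we obtain a finite index subgroup $K'\le G_v$ containing $Z_v$ and a homomorphism $\theta\colon K'\to Z_v\otimes\Q$ with the following property. For all $g\in G_v$ and all $e$, the germ $\xi_{g,e}$ of $y\mapsto\theta(gyg^{-1})$ on $G_e$ is a retraction of $G_e^0$ onto $Z_v$.

Let $n$ be sufficiently divisible. By Theorem \ref{thm:fill} and residual finiteness of the filled group, there is a finite index normal subgroup $H_n\lhd H_v$ with $H_n\cap P_e=n\pi(G_e^0)$ for all $e$. We may also assume that each $nG_e^0$ lies in the normal core of $K\cap K'$. The subgroup
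\[
K''=\{y\in K\cap K':\ \pi(y)\in H_n,\ \theta(y)\in nZ_v\}
\]
has finite index in $G_v$. If $y\in G_e$ and $\pi(y)\in H_n$, then $y\in G_e^0$. Moreover, $(\pi,\xi_{g,e})$ identifies $G_e^0$ with $\pi(G_e^0)\times Z_v$. It follows that $g^{-1}K''g\cap G_e=nG_e^0$ for every $g\in G_v$. Let $K_n$ be the normal core of $K''$.
\end{proof}

For $\Phi\colon G_v\vto L$, let $\partial\Phi$ be the tuple of its distributions on the groups $G_e$ with $o(e)=v$. A family $(\Phi_u\colon G_u\vto L)$ indexed by all vertices is \emph{matched} if the two distributions on each edge group agree. Call $\Phi\colon G_v\vto L$ \emph{extendable} if it is a summand of the member at $v$ of a matched family.

\begin{lem}\label{lem:glue}
If $\Phi$ is extendable, then each $\Phi^\omega$ virtually extends to $G$.
\end{lem}
\begin{proof}
Let $(\Phi_u)$ be a matched family, on sets $\Omega_u$, with $\Phi$ a summand of $\Phi_v$. Choose $n$ so divisible that Lemma \ref{lem:command} gives subgroups $K_u\lhd G_u$ acting trivially on $\Omega_u$. Require also that any two of the finitely many coordinate homomorphisms that have the same germ on $G_e$ are conjugate on $nG_e^0$. Replace $\Omega_u$ by $\Omega_u\times G_u/K_u$, and then take copies so that all these sets have the same size $N$. The distributions do not change.

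Every $G_e$-orbit, at either end of $e$, is now a copy of $G_e/nG_e^0$. On such an orbit, the virtual homomorphism of $G_e$ is induced from $nG_e^0$, and so is determined up to isomorphism by its germ. Each germ occurs on equally many orbits at the two ends. Hence the two homomorphisms $G_e\to L^N\rtimes\Sym(N)$ are conjugate. By the universal property of a graph of groups, $\Phi_v$ extends to a homomorphism $G\to L^N\rtimes\Sym(N)$. Its coordinate at a point over $\omega$ is the desired extension.
\end{proof}

Let $\cA_v(L)$ be the rational affine span of the tuples $\partial\Phi$, where $\Phi\colon G_v\vto L$ is extendable. Negative coefficients are allowed here.

\begin{lem}\label{lem:affine}
If $\partial\Phi\in\cA_v(L)$, then $\Phi$ is extendable.
\end{lem}
\begin{proof}
Write $\partial\Phi=\sum c_j\partial\Phi_j$ with $\sum c_j=1$ and each $\Phi_j$ extendable. Averaging matched families that contain the $\Phi_j$, we get a matched family whose member at $v$ is a mixture $\sum a_j\Phi_j+a\Phi'$ with all $a_j>0$. For a small rational $\epsilon>0$, replace this member by
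\[
\epsilon\Phi+\sum(a_j-\epsilon c_j)\Phi_j+a\Phi'.
\]
The family is still matched.
\end{proof}

A homomorphism $L\to L'$ carries $\cA_v(L)$ into $\cA_v(L')$. The product of two matched families is matched, and the product of measures is bilinear. Therefore the edgewise product of tuples maps $\cA_v(L)\times\cA_v(L')$ into $\cA_v(L\times L')$.

\subsection{Homomorphisms to $\Z$}
Let $x\in Z_v^*$. A tuple $(\mu_e)_{o(e)=v}$ of probability measures on the spaces $G_e^*$ is \emph{centered at $x$} if each $\mu_e$ is concentrated on the extensions of $x$ and has mean $x\circ\tau_v|_{G_e}$.

\begin{lem}\label{lem:centered}
Every centered tuple lies in $\cA_v(\Z)$.
\end{lem}
\begin{proof}
A measure in a tuple centered at $x$ is the translate by $x\circ\tau_v$ of a mean zero measure on $P_e^*$. By Proposition \ref{prop:noise}, every centered tuple, at any vertex, therefore equals $\partial\Phi$ for some $\Z$-valued $\Phi$.

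Let $(\mu_e)$ be centered at $x\in Z_v^*$. Form a lattice system with one node for each vertex and each unoriented edge, by setting
\[
E_u=\Hom(Z_u,\R),\quad S_u=\Hom(Z_u,\tfrac1M\Z),\quad E_e=\Hom(G_e,\R),\quad S_e=\Hom(G_e^0,\tfrac1M\Z).
\]
We use the dual inner products, and we choose $M$ so that the given $\mu_e$ are supported in the $S_e$. Each oriented edge $e$ with $o(e)=u$ gives an arrow $e\to u$, with the isometric embedding $y\mapsto y\circ\tau_u|_{G_e}$. The orthogonal projection is restriction to $Z_u$. It maps $S_e$ onto $S_u$ by Definition \ref{def:blocks}(3).

Proposition \ref{prop:balanced} gives a balanced weight $m\ge0$ that is positive on the supports of the $\mu_e$. The equations $\Delta m=0$ have rational coefficients, so we can perturb $m$ to be rational without changing its support. All nodes have the same total mass, which we normalize to be $1$.

For a vertex $u$ and $y\in S_u$ with $m(y)>0$, condition the measures $m|_{S_e}$, $o(e)=u$, on restricting to $y$. Since $m$ is balanced, this gives a tuple centered at $y$. The mixture of these tuples with coefficients $m(y)$ is $(m|_{S_e})_{o(e)=u}$. For a small rational $\epsilon>0$, the tuple at $(v,x)$ can be written as $\epsilon(\mu_e)+(1-\epsilon)(\mu'_e)$, with $(\mu'_e)$ again centered at $x$. Realize all these centered tuples by virtual homomorphisms, and take the corresponding mixture at each vertex. We get a matched family with a summand $\Phi$ at $v$ such that $\partial\Phi=(\mu_e)$.
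\end{proof}

\subsection{Homomorphisms to right-angled Artin groups}
For $o(e)=v$ and a germ $\gamma$ on $G_e$, let $D_e(\gamma)$ be the tuple that has the point mass at $\gamma$ on $e$ and the point mass at the trivial germ on the other edges at $v$. For $b\in L$ and $\lambda\in P_e^*$, let $b^\lambda$ be the germ $p\mapsto b^{\lambda(p)}$.

\begin{lem}\label{lem:invol}
If $b\in L$ is a product of involutions, then $D_e(b^\lambda)\in\cA_v(L)$ for every $\lambda\in P_e^*$.
\end{lem}
\begin{proof}
Extend $\delta_{\lambda'}\mapsto D_e(b^{\lambda'})$ to an affine map $D$ on the signed measures of total mass $1$ on $P_e^*$. If $\nu$ is a probability measure of mean zero, then $D(\nu)\in\cA_v(L)$, by Lemma \ref{lem:centered} with $x=0$ and the homomorphism $\Z\to\langle b\rangle$. A signed measure of mass $1$ and mean zero is an affine combination of two such probability measures, so the same holds for it. In particular we may assume that $\lambda\ne0$.

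Write $b=t_1\cdots t_m$ with $t_j^2=1$, and put $\mathbf t=(t_1,\dots,t_m)$. Let $\varsigma$ be the $m$-cycle with $(\varsigma\mathbf t\varsigma^{-1})_j=t_{j+1}$, the indices being taken modulo $m$. Map $F$ to $L^m\rtimes\Sym(m)$ by
\[
s_1\mapsto\mathbf t,\qquad s_2\mapsto\varsigma.
\]
Both images have finite order. The image of $(s_1s_2)^m$ lies in $L^m$, and all its coordinates are conjugates of $b$. Compose this map with the homomorphism $f$ of Proposition \ref{prop:pants} for $(P_e,\lambda)$, and induce to $H_v$. Do the same for $b^{-1}=t_m\cdots t_1$. We obtain $\Phi^\pm\colon G_v\vto L$ with
\[
\partial\Phi^\pm=D(\nu^\pm),\qquad \nu^\pm=\epsilon\,\delta_{\pm c\lambda/m}+(1-\epsilon)\,\delta_0,
\]
for some rational $\epsilon>0$.

The measure $\frac12(\nu^++\nu^-)$ has mean zero, so $\frac12\Phi^++\frac12\Phi^-$ is extendable by Lemma \ref{lem:affine}. Hence so is its summand $\Phi^+$, and $D(\nu^+)\in\cA_v(L)$. Finally,
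\[
\delta_\lambda=\nu_0+\frac m{\epsilon c}\,(\nu^+-\delta_0),
\]
where $\nu_0$ is a signed measure of mass $1$ and mean zero. Thus $D(\delta_\lambda)\in\cA_v(L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extend}]
By Lemma \ref{lem:euc} we may take the Euclidean structure to be rational. Let $A=A(\Gamma)$ be the target of $\rho$, and let $\widehat A=A\rtimes(\Z/2)^{V(\Gamma)}$, where the factor indexed by a generator inverts that generator and fixes the others. If $\iota_a$ is the inversion of $a$, then $a=(a\iota_a)\iota_a$ is a product of two involutions.

We claim that $D_e(\gamma)\in\cA_v(\widehat A)$ for every $A$-valued germ $\gamma$ on $P_e$. By Lemma \ref{lem:abelian}(1) we may write $\gamma=b_1^{\lambda_1}\cdots b_m^{\lambda_m}$, with $b_i\in A(\Gamma_i)$ and $\lambda_i\in P_e^*$. Let $W_i\le\widehat A$ be generated by $A(\Gamma_i)$ and the inversions of its generators. The groups $W_i$ commute with one another, and $b_i$ is a product of involutions in $W_i$. Lemma \ref{lem:invol} gives $D_e(b_i^{\lambda_i})\in\cA_v(W_i)$. Take the product of these tuples and apply the multiplication homomorphism $W_1\times\dots\times W_m\to\widehat A$. The result is $D_e(\gamma)$, which proves the claim.

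Let $\Phi\colon G_v\vto\widehat A$ be induced from $\rho\circ\pi$. Then $\partial\Phi$ is an average of tuples $(\delta_{\gamma_e})_{o(e)=v}$, where $\gamma_e$ is an $A$-valued germ on $P_e$. If there are $r$ edges with origin $v$, such a tuple equals
\[
\sum_e D_e(\gamma_e)-(r-1)D_0,
\]
where $D_0$ is the tuple of the trivial homomorphism. Hence $\partial\Phi\in\cA_v(\widehat A)$. By Lemmas \ref{lem:affine} and \ref{lem:glue}, $\rho\circ\pi$ virtually extends with values in $\widehat A$. Passing to the preimage of $A$ proves the first assertion.

For the second, choose a basis $x_1,\dots,x_{k_v}$ of $Z_v^*$ such that each $x_i\circ\tau_v$ has integer values on $G_v$. The tuple $\partial(x_i\circ\tau_v)$ is centered at $x_i$. So each $x_i\circ\tau_v$ virtually extends, by Lemmas \ref{lem:centered}, \ref{lem:affine} and \ref{lem:glue}. Their product is injective on $Z_v$.
\end{proof}

\section{Embedding in a right-angled Artin group}\label{sec:embed}

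\begin{lem}\label{lem:hnn}
Let $B_1,\dots,B_r$ be maximal abelian subgroups, not necessarily distinct, of a finitely generated RAAG $A$. Then
\[
A^*=\langle A,t_1,\dots,t_r\mid [t_i,B_i]=1\rangle
\]
is virtually special.
\end{lem}
\begin{proof}
Let $S$ be the Salvetti complex of $A$. By Lemma \ref{lem:abelian}(2), each $B_i$ is represented by a local isometry $Y_i\to S$ from a compact cube complex.

We recall the canonical completion of Haglund and Wise \cite[Section 6]{HW08}. For each generator $a$, the $a$-edges of $Y_i$ form disjoint directed cycles and paths, possibly of length zero. Closing up each maximal path with one new $a$-edge gives the $1$-skeleton of a finite cover $C_i\to S$ containing $Y_i$. Let $a,a'$ be distinct commuting generators. If one endpoint of an $a'$-edge of $Y_i$ has an outgoing $a$-edge in $Y_i$, then so does the other, because $Y_i\to S$ is a local isometry. The same holds for the new $a'$-edges, since they join the ends of $a'$-paths in $Y_i$. Hence every edge of $C_i$ parallel to an edge of $Y_i$ lies in $Y_i$.

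Let $\widehat S\to S$ be a finite regular cover that factors through all the $C_i$. Each elevation $Y$ of a $Y_i$ to $\widehat S$ is a deck translate of a component of the preimage of $Y_i\subset C_i$. Therefore $Y$ is embedded, and it has the following property:
\begin{itemize}
\item[$(*)$] an edge of $\widehat S$ that has a vertex in $Y$ and is parallel to an edge of $Y$ lies in $Y$.
\end{itemize}
Attach $Y\times S^1$ to $\widehat S$ along $Y$ for every elevation $Y$ of every $Y_i$. The fundamental group of the resulting complex $\widehat S^*$ is the preimage of $\pi_1\widehat S$ under the retraction $A^*\to A$ that kills the $t_i$. So it has finite index in $A^*$.

Consider the RAAG with one generator for each hyperplane of $\widehat S$ and one generator $t_Y$ for each elevation. Crossing hyperplanes commute, and $t_Y$ commutes with the hyperplanes dual to edges of $Y$. There is a natural map from $\widehat S^*$ to its Salvetti complex. This map is injective on links, because parallel edges of $\widehat S$ have the same oriented label in $S$ and the elevations are embedded. Edges at a vertex whose hyperplanes pairwise cross have pairwise commuting labels, and so span a cube in $\widehat S$. If that vertex lies in $Y$ and the hyperplanes also commute with $t_Y$, then the edges lie in $Y$ by $(*)$, and they span a cube together with the $t_Y$-edge. So the map is a local isometry, and it is injective on fundamental groups.
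\end{proof}

\begin{prop}\label{prop:embed}
Let $G$ act cocompactly and without inversions on a tree. Suppose that each edge stabilizer is abelian and is its own centralizer in both adjacent vertex stabilizers. If some homomorphism $\Psi$ from $G$ to a finitely generated RAAG $A$ is injective on all vertex stabilizers, then $G$ is virtually special.
\end{prop}
\begin{proof}
Let $e_1,\dots,e_r$ be oriented representatives of the edge orbits. Choose maximal abelian subgroups $B_i\ge\Psi(G_{e_i})$, and form $A^*$ as in Lemma \ref{lem:hnn}. For $e=ge_i$ put
\[
t_e=\Psi(g)\,t_i\,\Psi(g)^{-1},\qquad t_{\bar e}=t_e^{-1}.
\]
This is well defined, because $t_i$ commutes with $\Psi(G_{e_i})$. Fix a vertex $v_0$. If $f_1\cdots f_n$ is the geodesic from $v_0$ to $gv_0$, set
\[
\Theta(g)=t_{f_1}\cdots t_{f_n}\Psi(g).
\]
Since $t_{ge}=\Psi(g)t_e\Psi(g)^{-1}$, the map $\Theta\colon G\to A^*$ is a homomorphism. It is injective on $G_{v_0}$.

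Suppose that $\Theta(g)=1$ and $n>0$. By Britton's lemma there are consecutive edges $f_j=g_1e$ and $f_{j+1}=g_2\bar e$, with $e\in\{e_i,\bar e_i\}$ for some $i$, such that $\Psi(g_1^{-1}g_2)\in B_i$. The element $g_1^{-1}g_2$ fixes the terminal vertex $u$ of $e$, and its image commutes with $\Psi(G_e)$. As $\Psi$ is injective on $G_u$, it centralizes $G_e$, and so lies in $G_e$. Then $f_{j+1}=\bar f_j$, a contradiction. Thus $\Theta$ is injective, and Lemma \ref{lem:hnn} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(2)$. If a subgroup of index $n$ embeds in a RAAG $A$, then $G$ embeds in $A^n\rtimes\Sym(n)$. This group acts properly on the product of $n$ copies of the universal cover of the Salvetti complex.

$(2)\Rightarrow(3)$. A finite dimensional CAT(0) cube complex is complete, and its cellular isometries are semisimple \cite[I.7.19, II.6.6]{BH99}.

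$(3)\Rightarrow(4)$. This is Lemma \ref{lem:euc}.

$(4)\Rightarrow(1)$. For each vertex $v$ of the graph, choose an embedding $\rho_v$ of a finite index subgroup of $H_v$ in a finitely generated RAAG $A_v$. Apply both parts of Proposition \ref{prop:extend}. We obtain a finite index subgroup $G^v\le G$ and a homomorphism $\Psi_v\colon G^v\to A_v\times\Z^{k_v}$ that is injective on $G^v\cap G_v$.

Let $G'$ be a finite index normal subgroup of $G$ contained in every $G^v$. Let $\Psi$ be the product of the homomorphisms $y\mapsto\Psi_v(g^{-1}yg)$ on $G'$, over all $v$ and over coset representatives $g$ of $G'$ in $G$. Its target is a finitely generated RAAG, and it is injective on the stabilizer in $G'$ of every vertex of the Bass-Serre tree. By (\ref{eq:cent}), Proposition \ref{prop:embed} applies to $G'$. Hence $G$ is virtually special.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:cka}, \ref{cor:mfd} and \ref{cor:free}]
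Geometric actions on CAT(0) spaces are proper and semisimple, and virtually special groups are linear over $\Z$ \cite{HW08}. So Corollary \ref{cor:cka} follows from Lemma \ref{lem:adm} and Theorem \ref{thm:main}.

In Corollary \ref{cor:mfd}, each $\pi_1N_v$ is hyperbolic relative to its free abelian cusp subgroups. It is free if $\dim N_v=2$, and it is virtually compact special if $\dim N_v=3$ by \cite[Theorem 17.14]{Wis21}. Thus the decomposition of $M$ is a graph of blocks, and condition (3) of Theorem \ref{thm:main} holds.

For Corollary \ref{cor:free}, choose any inner products on the fibers, and let $\tau_v$ be the projection $H_v\times Z_v\to Z_v$. Orient each edge $e$ so that the fiber at its terminal vertex is trivial. Give $G_e=P_e\times Z_{o(e)}$ an inner product that extends the one on $Z_{o(e)}$ and makes the two factors orthogonal. This is a Euclidean structure.
\end{proof}

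\begin{thebibliography}{GMRS98}

\bibitem[AGM16]{AGM16} I.~Agol, D.~Groves, and J.~F. Manning. An alternate proof of Wise's malnormal special quotient theorem. \emph{Forum Math. Pi}, 4:e1, 2016.

\bibitem[BH99]{BH99} M.~R. Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[BK00]{BK00} S.~Buyalo and V.~Kobel'skii. Generalized graph-manifolds of nonpositive curvature. \emph{St. Petersburg Math. J.}, 11, 2000.

\bibitem[Bow12]{Bow12} B.~H. Bowditch. Relatively hyperbolic groups. \emph{Internat. J. Algebra Comput.}, 22(3):1250016, 2012.

\bibitem[BS05]{BS05} S.~Buyalo and P.~Svetlov. Topological and geometric properties of graph-manifolds. \emph{St. Petersburg Math. J.}, 16, 2005.

\bibitem[CK02]{CK02} C.~B. Croke and B.~Kleiner. The geodesic flow of a nonpositively curved graph manifold. \emph{Geom. Funct. Anal.}, 12(3):479--545, 2002.

\bibitem[DH21]{DH21} L.~F. Di Cerbo and M.~Hull. Generalized graph manifolds, residual finiteness, and the Singer conjecture. arXiv:2108.09236.

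\bibitem[FLS15]{FLS15} R.~Frigerio, J.-F. Lafont, and A.~Sisto. Rigidity of high dimensional graph manifolds. \emph{Ast\'erisque}, 372, 2015.

\bibitem[GM08]{GM08} D.~Groves and J.~F. Manning. Dehn filling in relatively hyperbolic groups. \emph{Israel J. Math.}, 168:317--429, 2008.

\bibitem[GMRS98]{GMRS98} R.~Gitik, M.~Mitra, E.~Rips, and M.~Sageev. Widths of subgroups. \emph{Trans. Amer. Math. Soc.}, 350(1):321--329, 1998.

\bibitem[HNY21]{HNY21} S.~Han, H.~T. Nguyen, and W.~Yang. Property (QT) for 3-manifold groups. arXiv:2108.03361.

\bibitem[HP15]{HP15} M.~F. Hagen and P.~Przytycki. Cocompactly cubulated graph manifolds. \emph{Israel J. Math.}, 207(1):377--394, 2015.

\bibitem[HW08]{HW08} F.~Haglund and D.~T. Wise. Special cube complexes. \emph{Geom. Funct. Anal.}, 17(5):1551--1620, 2008.

\bibitem[KL96]{KL96} M.~Kapovich and B.~Leeb. Actions of discrete groups on nonpositively curved spaces. \emph{Math. Ann.}, 306:341--352, 1996.

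\bibitem[Lee95]{Lee95} B.~Leeb. 3-manifolds with(out) metrics of nonpositive curvature. \emph{Invent. Math.}, 122:277--289, 1995.

\bibitem[Lei82]{Lei82} F.~T. Leighton. Finite common coverings of graphs. \emph{J. Combin. Theory Ser. B}, 33:231--238, 1982.

\bibitem[Liu13]{Liu13} Y.~Liu. Virtual cubulation of nonpositively curved graph manifolds. \emph{J. Topol.}, 6(4):793--822, 2013.

\bibitem[Min06]{Min06} A.~Minasyan. Separable subsets of GFERF negatively curved groups. \emph{J. Algebra}, 304:1090--1100, 2006.

\bibitem[MM25]{MM25} J.~Merladet Urig\"uen and A.~Minasyan. Virtual retractions in free constructions. arXiv:2505.18054.

\bibitem[NY20]{NY20} H.~T. Nguyen and W.~Yang. Croke-Kleiner admissible groups: Property (QT) and quasiconvexity. arXiv:2009.02863.

\bibitem[Osi07]{Osi07} D.~Osin. Peripheral fillings of relatively hyperbolic groups. \emph{Invent. Math.}, 167:295--326, 2007.

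\bibitem[PW14]{PW14} P.~Przytycki and D.~T. Wise. Graph manifolds with boundary are virtually special. \emph{J. Topol.}, 7(2):419--435, 2014.

\bibitem[PW18]{PW18} P.~Przytycki and D.~T. Wise. Mixed 3-manifolds are virtually special. \emph{J. Amer. Math. Soc.}, 31:319--347, 2018.

\bibitem[Ser89]{Ser89} H.~Servatius. Automorphisms of graph groups. \emph{J. Algebra}, 126:34--60, 1989.

\bibitem[Wis21]{Wis21} D.~T. Wise. \emph{The structure of groups with a quasiconvex hierarchy}. Annals of Mathematics Studies 209, Princeton University Press, 2021.

\bibitem[Wis26]{Wis26} D.~T. Wise. Linearity of graph-manifold groups. arXiv:2610.13801.

\bibitem[WW17]{WW17} D.~T. Wise and D.~J. Woodhouse. A cubical flat torus theorem and the bounded packing property. \emph{Israel J. Math.}, 217:263--281, 2017.

\bibitem[WY26]{WY26} X.~Wu and S.~Ye. 3-manifold groups are linear. arXiv:2610.17608.

\end{thebibliography}
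\end{document}
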